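\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[margin=3.2 cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathrm{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DS}{\mathcal{DS}}

\begin{document}

\title[Dominated splittings and Jacobi operators]{Dominated splittings and the spectrum of Jacobi operators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of C. A. Marx's theorem that an energy lies outside the spectrum of a quasi-periodic Jacobi operator exactly when its Jacobi cocycle induces a dominated splitting. The proof makes no distinction between singular and non-singular operators and works over any homeomorphism of a compact space.
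\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the dynamical description of the spectrum of quasi-periodic Jacobi operators (QPJ) found in \cite{Marx}. Let $\T$ be a homeomorphism of a compact Hausdorff space $X$, and let $c: X \to \C$ and $v: X \to \R$ be continuous. For $x \in X$, consider the bounded self-adjoint operator on $\ell^2 = \ell^2(\Z)$ given by
\begin{equation} \label{eq_op}
[H_x \psi]_n = \overline{c(\T^{n-1}x)}\, \psi_{n-1} + c(\T^n x)\, \psi_{n+1} + v(\T^n x)\, \psi_n .
\end{equation}
One obtains a QPJ by taking for $\T$ a minimal translation of $X = \mathbb{T}^d$. The family (\ref{eq_op}) is called \emph{singular} if $c$ has zeros.

Let $\Sigma$ be the closure of $\bigcup_{x} \sigma(H_x)$, a compact subset of $\R$. By self-adjointness, $\mathrm{dist}(E;\sigma(H_x)) = \inf_{\Vert \psi \Vert = 1} \Vert (E-H_x)\psi \Vert$. Thus $E \notin \Sigma$ if and only if, for some $C < \infty$,
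\begin{equation} \label{eq_apriori}
\Vert \psi \Vert \leq C \Vert (E - H_x) \psi \Vert \quad \text{for all } x \in X,\ \psi \in \ell^2 .
\end{equation}
The map $x \mapsto H_x$ is strongly continuous, and the shift on $\ell^2$ conjugates $H_x$ to $H_{\T x}$. Hence (\ref{eq_apriori}) holds everywhere once it holds at one point $x_0$ with dense orbit, so that $\Sigma = \sigma(H_{x_0})$. In particular, for a QPJ, $\Sigma$ is the common spectrum of the $H_x$.

For Schr\"odinger operators ($c \equiv 1$), R. A. Johnson \cite{Johnson} identified $\C \setminus \Sigma$ with the energies at which the transfer matrices are uniformly hyperbolic. In general, the role of the transfer matrices is taken by the \emph{Jacobi cocycle} $(\T, A^E)$, where
\begin{equation} \label{eq_A}
A^E(x) = \begin{pmatrix} E - v(x) & -\overline{c(\T^{-1}x)} \\ c(x) & 0 \end{pmatrix}, \quad E \in \C .
\end{equation}
These matrices need not be invertible, and uniform hyperbolicity is replaced by the following notion. For $D \in \mathcal{C}(X, M_2(\C))$, put $D_n(x) := D(\T^{n-1}x) \cdots D(x)$ and $D_0 := \mathrm{I}$. Following \cite{Marx}, we say that $(\T,D)$ induces a \emph{dominated splitting}, and write $(\T,D) \in \DS$, if there are $N \in \N$ and a continuous splitting into lines, $\C^2 = S_x^{(1)} \oplus S_x^{(2)}$, such that
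\begin{equation} \label{eq_DS}
D_N(x) S_x^{(j)} \subseteq S_{\T^N x}^{(j)} \quad (j = 1,2), \qquad \Vert D_N(x) u \Vert > \Vert D_N(x) s \Vert
\end{equation}
for all $x \in X$ and all unit vectors $u \in S_x^{(1)}$, $s \in S_x^{(2)}$.

\begin{theorem} \label{thm_main}
For every family (\ref{eq_op}), in particular for every (possibly singular) QPJ,
\begin{equation} \label{eq_main}
\Sigma = \{ E \in \C : (\T, A^E) \notin \DS \} .
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] For QPJ with $\log \vert c \vert \in L^1$, this is the main theorem of Marx \cite{Marx}. Alkorn and Zhang \cite{AZ} removed the integrability hypothesis and allowed any homeomorphism of a compact metric space with a dense orbit. Our contribution is the proof.
\item[(ii)] Marx also treats a second Jacobi cocycle. We recover that statement in Theorem \ref{thm_tilde}.
\item[(iii)] In \cite{AZ}, the splitting is required to be invariant under $D$ itself and not only under $D_N$. Theorem \ref{thm_main} holds with either convention, since Sec.~\ref{sec_dom} produces the stronger property and Sec.~\ref{sec_converse} assumes only the weaker one.
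\end{itemize}
\end{remark}

We know of two earlier proofs, and in both the zeros of $c$ are the main source of work. Marx first considers orbits which avoid these zeros and then argues by density. He obtains domination from the continuity of the Weyl m-functions (including at their poles), the Combes--Thomas estimate, a uniform subadditive ergodic theorem, and a cone criterion. His converse rests on the Sch'nol--Berezanskii theorem and the openness of $\DS$. Alkorn and Zhang, who also prove a version for individual sequences, build the invariant directions from columns of the Green's function. They use the Combes--Thomas estimate and distinguish twelve cases caused by the zeros. Their converse follows Marx's strategy, after a proof by cone fields that domination is stable.

The proof below needs none of these tools and has no case distinctions, because it never divides by $c$. Outside the spectrum, a single application of the resolvent splits any vector of $\C^2$ into the Cauchy data of a solution which is $\ell^2$ at $-\infty$ and of one which is $\ell^2$ at $+\infty$. The product of the off-diagonal entries then separates the growth of the two components. Conversely, a dominated splitting leads to two scalar recursive inequalities, whose $\ell^2$-norms give (\ref{eq_apriori}).

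Several of the ideas are borrowed. The invariant lines are the familiar Weyl directions, as in \cite{Johnson, Marx}, and they are obtained from the whole-line Green's function already in \cite{Zhang, AZ}. Our formula for the projection is a discrete instance of the Calder\'on projector of elliptic boundary value problems, see \cite{Seeley}. Relating a splitting to the solvability of the inhomogeneous equation is Perron's method \cite{Perron}; see \cite[Sec.~7.6]{Henry} for non-invertible difference equations. The use of the determinant in Lemma \ref{lem_gap} is a division-free form of the normalization in \cite[Sec.~5]{Marx}.

The note is organized as follows. Sec.~\ref{sec_cocycles} records two identities for $A^E$, fixes notation, and deals with the second Jacobi cocycle. The ``$\supseteq$''-statement in (\ref{eq_main}) is proven in Sec.~\ref{sec_dom}, and the ``$\subseteq$''-statement in Sec.~\ref{sec_converse}.

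\section{Jacobi cocycles and splittings} \label{sec_cocycles}

\subsection{Two identities}
We write $A = A^E$. Given $x \in X$ and $\psi \in \ell^2$, we set
\[
c_n := c(\T^n x), \quad v_n := v(\T^n x), \quad \vec\psi_n := \begin{pmatrix} \psi_n \\ \psi_{n-1} \end{pmatrix}, \quad f := (E - H_x)\psi ,
\]
so that $(E - v_n)\psi_n = \overline{c_{n-1}}\, \psi_{n-1} + c_n \psi_{n+1} + f_n$. For all $n \in \Z$ and $u = \binom{u_1}{u_2} \in \C^2$, this gives
\begin{align}
A(\T^n x)\, \vec\psi_n &= c_n \vec\psi_{n+1} + f_n \tbinom{1}{0} , \label{eq_transfer} \\
\det\big( A(\T^n x) u ,\, \vec\psi_{n+1} \big) &= \overline{c_{n-1}}\, \det\big( u ,\, \vec\psi_n \big) + f_n u_1 . \label{eq_wronski}
\end{align}
The first identity is immediate. For the second, note that its left side equals $u_1 \big( (E - v_n)\psi_n - c_n \psi_{n+1} \big) - \overline{c_{n-1}}\, u_2 \psi_n$.

\subsection{Uniform constants} \label{subsec_constants}
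Suppose $(\T,D) \in \DS$, with $N$ and $S^{(j)}_x$ as in (\ref{eq_DS}). Choose unit vectors $u_x \in S_x^{(1)}$ and $s_x \in S_x^{(2)}$; their phases will play no role. For multiples $n$ of $N$, put $\lambda_n(x) := \Vert D_n(x) u_x \Vert$. By continuity and compactness, there are $m, \eta > 0$ and $0 < \theta < 1$ such that for all $x \in X$,
\begin{equation} \label{eq_constants}
\lambda_N(x) \geq m, \qquad \vert \det(u_x, s_x) \vert \geq \eta, \qquad \Vert D_N(x) s_x \Vert \leq \theta \lambda_N(x) .
\end{equation}
By invariance, for $k, l \in \N$,
\begin{equation} \label{eq_mult}
\lambda_{(k+l)N}(x) = \lambda_{kN}(\T^{lN}x)\, \lambda_{lN}(x), \qquad \Vert D_{kN}(x) s_x \Vert \leq \theta^k \lambda_{kN}(x) .
\end{equation}
Let $P(x)$ be the projection onto $S_x^{(1)}$ along $S_x^{(2)}$. It is continuous in $x$ and satisfies
\begin{equation} \label{eq_commute}
P(\T^{kN}x) D_{kN}(x) = D_{kN}(x) P(x) .
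\end{equation}

\subsection{The second Jacobi cocycle}
The alternative to (\ref{eq_A}) considered in \cite{Marx} is
\[
\widetilde{A}^E(x) = \begin{pmatrix} E - v(x) & -\vert c(\T^{-1}x) \vert^2 \\ 1 & 0 \end{pmatrix} .
\]

\begin{theorem} \label{thm_tilde}
Theorem \ref{thm_main} remains true with $\widetilde{A}^E$ in place of $A^E$.
\end{theorem}

To see this, observe that $A^E(x) = F(\T x) G(x)$ and $\widetilde{A}^E(x) = G(x) F(x)$, where
\[
F(x) = \begin{pmatrix} 1 & 0 \\ 0 & c(\T^{-1}x) \end{pmatrix}, \qquad G(x) = \begin{pmatrix} E - v(x) & -\overline{c(\T^{-1}x)} \\ 1 & 0 \end{pmatrix} .
\]
Theorem \ref{thm_tilde} thus follows from Theorem \ref{thm_main} and the next lemma. The lemma is a cocycle version of the fact that $FG$ and $GF$ have the same eigenvalues, and is not used in the proof of Theorem \ref{thm_main}.

\begin{lemma}
Let $F, G \in \mathcal{C}(X, M_2(\C))$, $D(x) = F(\T x) G(x)$, and $\widetilde{D}(x) = G(x) F(x)$. Then $(\T, D) \in \DS$ if and only if $(\T, \widetilde{D}) \in \DS$.
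\end{lemma}

\begin{proof}
Replacing $(F,G)$ by $(G \circ \T^{-1}, F)$ turns $(D, \widetilde{D})$ into $(\widetilde{D}, D \circ \T^{-1})$, so one implication suffices. Let $(\T,D) \in \DS$ and put $K(x) := G(\T^{N-1}x) D_{N-1}(x)$. Then
\begin{equation} \label{eq_K}
D_N(x) = F(\T^N x) K(x), \qquad \widetilde{D}_{(k+1)N}(x) = K(\T^{kN}x) D_{kN}(x) F(x) \quad (k \geq 0).
\end{equation}
By the first identity, $\widetilde{S}^{(1)}_{\T^N x} := K(x) S_x^{(1)}$ defines a continuous family of lines with $F(x) \widetilde{S}_x^{(1)} = S_x^{(1)}$. Hence $P(x)F(x)$ has rank one, and its kernel $\widetilde{S}_x^{(2)}$ is a continuous complement of $\widetilde{S}_x^{(1)}$. Both families are invariant under $\widetilde{D}_N = KF$: the first by its definition, the second because $(PF)(\T^N x) \widetilde{D}_N(x) = D_N(x) (PF)(x)$.

By compactness, $F$ and $K$ are bounded, and their restrictions to $\widetilde{S}^{(1)}$ and $S^{(1)}$, respectively, are uniformly bounded below. So by (\ref{eq_mult}) and (\ref{eq_K}), the norm of $\widetilde{D}_{(k+1)N}(x)$ is at least $C^{-1} \lambda_{kN}(x)$ on $\widetilde{S}_x^{(1)}$ and at most $C \theta^k \lambda_{kN}(x)$ on $\widetilde{S}_x^{(2)}$, with $C$ independent of $k$ and $x$. For large $k$, this is domination.
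\end{proof}

\section{Domination on the resolvent set} \label{sec_dom}

In this section, we fix $E \in \C \setminus \Sigma$ and set $R_x := (E - H_x)^{-1}$. These operators are uniformly bounded, and $R_y - R_x = R_y (H_y - H_x) R_x$. Hence $x \mapsto R_x$ is strongly continuous.

\subsection{The splitting}
With $f = (E - H_x)\psi$ as before, define the subspaces
\begin{align*}
S_x^- &:= \{ \vec\psi_0 : \psi \in \ell^2,\ f_j = 0 \text{ for all } j < 0 \} , \\
S_x^+ &:= \{ \vec\psi_0 : \psi \in \ell^2,\ f_j = 0 \text{ for all } j \geq 0 \} .
\end{align*}
Applying the shift, we see that $\vec\psi_n \in S^-_{\T^n x}$ if $f_j = 0$ for $j < n$, and that $\vec\psi_n \in S^+_{\T^n x}$ if $f_j = 0$ for $j \geq n$.

Let $(\delta_n)$ be the standard basis of $\ell^2$. To $x \in X$ and $w = \binom{w_0}{w_{-1}} \in \C^2$ we associate three elements of $\ell^2$,
\begin{equation} \label{eq_g}
g := R_x \big( c_{-1} w_0\, \delta_{-1} - \overline{c_{-1}}\, w_{-1}\, \delta_0 \big), \qquad \psi^- := w_0 \delta_0 + g, \qquad \psi^+ := w_{-1} \delta_{-1} - g .
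\end{equation}
On the sites $j < 0$, $(E - H_x)\delta_0$ coincides with $-c_{-1}\delta_{-1}$. On the sites $j \geq 0$, $(E - H_x)\delta_{-1}$ coincides with $-\overline{c_{-1}}\, \delta_0$. Therefore
\begin{equation} \label{eq_halfline}
[(E - H_x)\psi^-]_j = 0 \ \text{ for } j < 0, \qquad [(E - H_x)\psi^+]_j = 0 \ \text{ for } j \geq 0 .
\end{equation}

\begin{lemma} \label{lem_split}
The spaces $S_x^\pm$ are lines which depend continuously on $x$, and $\C^2 = S_x^- \oplus S_x^+$. The corresponding decomposition of $w$ is $w = \vec\psi_0^{\,-} + \vec\psi_0^{\,+}$.
\end{lemma}

\begin{proof}
By (\ref{eq_g}) we have $w = \vec\psi_0^{\,-} + \vec\psi_0^{\,+}$, and by (\ref{eq_halfline}) we have $\vec\psi_0^{\,\pm} \in S_x^\pm$. A vector in $S_x^- \cap S_x^+$ comes from two sequences which agree at the sites $-1$ and $0$. Using the first on $j \leq 0$ and the second on $j \geq -1$ produces an element of $\ker (E - H_x) = \{0\}$. Thus the sum is direct.

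The projection onto $S_x^-$ along $S_x^+$ is therefore
\begin{equation} \label{eq_proj}
P^E(x) w = \tbinom{w_0}{0} + \vec g_0 .
\end{equation}
For fixed $x$, it is continuous in $E$ on the connected set $\C \setminus \Sigma$, so its rank, which equals its trace, does not depend on $E$. As $E \to \infty$, we have $g \to 0$, so the rank is one. Finally, (\ref{eq_proj}) is continuous in $x$, and hence so are its range and kernel.
\end{proof}

\begin{lemma} \label{lem_inv}
For all $x \in X$, one has $A(x) S_x^\pm \subseteq S_{\T x}^\pm$, and $A(x)$ is injective on $S_x^-$.
\end{lemma}

\begin{proof}
If $f_j = 0$ for $j \geq 0$, then (\ref{eq_transfer}) gives $A(x) \vec\psi_0 = c_0 \vec\psi_1 \in S^+_{\T x}$.

If $f_j = 0$ for $j < 0$, let $\phi := c_0 \psi + f_0 \delta_1$. Then $(E - H_x)\phi$ vanishes for $j < 0$, and equals $c_0 f_0 - f_0 c_0 = 0$ at $j = 0$. So (\ref{eq_transfer}) gives $A(x)\vec\psi_0 = \vec\phi_1 \in S^-_{\T x}$.

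If $A(x) w = 0$, let $\psi := w_0 \delta_0 + w_{-1}\delta_{-1}$. Then $f_0 = (E - v_0) w_0 - \overline{c_{-1}}\, w_{-1} = 0$, $f_1 = -\overline{c_0}\, w_0 = 0$, and $f_j = 0$ for $j \geq 2$. Hence $\ker A(x) \subseteq S_x^+$, which meets $S_x^-$ only in $0$.
\end{proof}

\subsection{Proof of the ``$\supseteq$''-statement}
It remains to show that $S^-$ dominates $S^+$.

\begin{prop} \label{prop_dom}
There is $N \in \N$ such that for all $x \in X$ and all unit vectors $u \in S_x^-$ and $s \in S_x^+$,
\begin{equation} \label{eq_sandwich}
2 \Vert A_N(x) s \Vert \leq \vert c_0 \cdots c_{N-1} \vert \leq \tfrac12 \Vert A_N(x) u \Vert .
\end{equation}
\end{prop}

\begin{proof}
The element $g \in \ell^2$ in (\ref{eq_g}) is a continuous function of $(x,w)$. For $x \in X$ and $\Vert w \Vert = 1$, it thus stays in a compact subset of $\ell^2$, and such sets have uniformly small tails. Hence there is $N \in \N$ such that, for all these $(x,w)$,
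\[
\Vert \vec\psi^{\,+}_N \Vert = \Vert \vec g_N \Vert \leq \tfrac12, \qquad \Vert \vec\psi^{\,-}_{-N} \Vert = \Vert \vec g_{-N} \Vert \leq \tfrac12 .
\]

Fix $x$ and let $p := c_0 \cdots c_{N-1}$. The sequence $\psi^+$ associated with $(x,s)$ has $\vec\psi^{\,+}_0 = s$ by Lemma \ref{lem_split}. By (\ref{eq_halfline}) and (\ref{eq_transfer}), $A_N(x) s = p\, \vec\psi^{\,+}_N$, which gives the first inequality.

Next take a unit vector $w \in S^-_{\T^N x}$. The sequence $\psi^-$ associated with $(\T^N x, w)$ has $\vec\psi^{\,-}_0 = w$. Using (\ref{eq_halfline}) and (\ref{eq_transfer}) at the base point $\T^N x$, for $-N \leq n \leq -1$, we find $A_N(x) \vec\psi^{\,-}_{-N} = p\, w$. Since $\vec\psi^{\,-}_{-N}$ lies in the line $S_x^- = \C u$ and has norm at most $\frac12$, the second inequality follows.
\end{proof}

By Lemma \ref{lem_inv}, $A_N(x) u \neq 0$. Thus (\ref{eq_sandwich}) implies $\Vert A_N(x) s \Vert < \Vert A_N(x) u \Vert$, and $(\T, A^E) \in \DS$ with $S^{(1)} = S^-$ and $S^{(2)} = S^+$. \qed

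\section{No domination on the spectrum} \label{sec_converse}

Suppose now that $(\T, A^E) \in \DS$. We use the notation of Sec.~\ref{subsec_constants} with $D = A$, and our goal is (\ref{eq_apriori}). The first step is to recover the second inequality of (\ref{eq_sandwich}), in a slightly stronger form.

\begin{lemma} \label{lem_gap}
There is a positive multiple $L$ of $N$ such that for all $x \in X$,
\begin{equation} \label{eq_gap}
\Vert c \Vert_\infty\, \vert c_0 \cdots c_{L-2} \vert \leq \tfrac12 \lambda_L(x) .
\end{equation}
\end{lemma}

\begin{proof}
Let $k \in \N$, $L = (k+2)N$, and $y = \T^N x$. Applying $A_{kN}(y)$ to the matrix $(u_y, s_y)$ and using (\ref{eq_constants})--(\ref{eq_mult}), we obtain
\[
\eta\, \vert \det A_{kN}(y) \vert \leq \Vert A_{kN}(y) u_y \Vert\, \Vert A_{kN}(y) s_y \Vert \leq \theta^k \lambda_{kN}(y)^2 \leq \theta^k m^{-4} \lambda_L(x)^2 .
\]
On the other hand, $\det A(\T^j x) = c_j \overline{c_{j-1}}$, so that
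\[
\vert \det A_{kN}(y) \vert = \vert c_N \cdots c_{L-N-1} \vert \cdot \vert c_{N-1} \cdots c_{L-N-2} \vert .
\]
Each of these two products arises from $\vert c_0 \cdots c_{L-2} \vert$ by omitting $2N-1$ factors. Hence
\[
\vert c_0 \cdots c_{L-2} \vert^2 \leq \Vert c \Vert_\infty^{4N-2}\, \eta^{-1} m^{-4}\, \theta^k\, \lambda_L(x)^2 ,
\]
and it suffices to take $k$ large.
\end{proof}

\begin{proof}[Proof of the ``$\subseteq$''-statement]
Fix $L$ as in Lemma \ref{lem_gap}. Below, $C$ and the constants implied by $O(\cdot)$ do not depend on $x$, $n$, or $\psi$. Let $x \in X$, $\psi \in \ell^2$, and $f = (E - H_x)\psi$. Write $x_n := \T^n x$ and consider the three sequences
\[
a_n := \Vert P(x_n) \vec\psi_n \Vert, \qquad b_n := \vert \det( u_{x_n}, \vec\psi_n ) \vert, \qquad h_n := \vert f_n \vert + \dots + \vert f_{n+L-1} \vert .
\]
All three belong to $\ell^2$, and $\Vert h \Vert \leq L \Vert f \Vert$. If $\vec\psi_n = \alpha u_{x_n} + \beta s_{x_n}$, then $a_n = \vert \alpha \vert$ and $b_n \geq \eta \vert \beta \vert$, whence
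\begin{equation} \label{eq_ab}
\vert \psi_n \vert \leq a_n + \eta^{-1} b_n .
\end{equation}

Since $A$ and $c$ are bounded, $L$ applications of (\ref{eq_transfer}) and of (\ref{eq_wronski}) give
\begin{align*}
A_L(x_n) \vec\psi_n &= c_n \cdots c_{n+L-1}\, \vec\psi_{n+L} + O(h_n) , \\
\det\big( A_L(x_n) u_{x_n} ,\, \vec\psi_{n+L} \big) &= \overline{c_{n-1} \cdots c_{n+L-2}}\, \det\big( u_{x_n}, \vec\psi_n \big) + O(h_n) .
\end{align*}
Apply $P(x_{n+L})$ to the first line. By (\ref{eq_commute}), its left side then has norm $\lambda_L(x_n)\, a_n$. By invariance of $S^{(1)}$, the left side of the second line has modulus $\lambda_L(x_n)\, b_{n+L}$. By (\ref{eq_gap}) at the point $x_n$, both products of $c$'s have modulus at most $\frac12 \lambda_L(x_n)$. Dividing by $\lambda_L(x_n) \geq m^{L/N}$, we arrive at
\[
a_n \leq \tfrac12 a_{n+L} + C h_n, \qquad b_{n+L} \leq \tfrac12 b_n + C h_n \qquad (n \in \Z).
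\]
Taking $\ell^2$-norms yields $\Vert a \Vert, \Vert b \Vert \leq 2C \Vert h \Vert$, and so, by (\ref{eq_ab}),
\[
\Vert \psi \Vert \leq 2CL\, (1 + \eta^{-1})\, \Vert (E - H_x)\psi \Vert .
\]
This is (\ref{eq_apriori}). Hence $E \notin \Sigma$, which completes the proof of Theorem \ref{thm_main}.
\end{proof}

\end{document}
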